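# A short proof of the Tauberian characterization of one-sided Muckenhoupt weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagelstein, Parissis and Saari proved that a weight belongs to $A_\infty^+$ if and only if it satisfies a Solyanik estimate, and if and only if one of its Tauberian constants is finite. We deduce this from two identities between level sets of the forward and backward maximal functions. The proof uses no reverse Hölder inequality, no interpolation theorem and no earlier result about weights. The same identities give the quantitative forms of the theorem.

## 1. Introduction

Throughout, $w\ge0$ is locally integrable on $\mathbb R$ and not almost everywhere zero, all sets are measurable, and $w(E)=\int_Ew$. Put
$$
M^+f(x)=\sup_{h>0}\frac1h\int_x^{x+h}|f|,\qquad M^-f(x)=\sup_{h>0}\frac1h\int_{x-h}^x|f|.
$$
For $0<t<1$, the *halos* of a set $E$ and the *Tauberian constant* of $w$ are
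$$
H_t^\pm E=\{M^\pm\mathbf 1_E>t\},\qquad C(t)=\sup_{0<w(E)<\infty}\frac{w(H_t^+E)}{w(E)}.
$$

**Theorem 1** (Hagelstein, Parissis and Saari [2, Theorem 1.1]). *The following are equivalent.*

*(i) $w\in A_\infty^+$, that is, $M^+:L^p(w)\to L^{p,\infty}(w)$ is bounded for some $1<p<\infty$.*

*(ii) There is $\delta>0$ such that $C(\alpha)-1\lesssim(1-\alpha)^\delta$ as $\alpha\to1^-$.*

*(iii) $C(\alpha_0)<\infty$ for some $\alpha_0\in(0,1)$.*

The paper [2] also uses two other definitions of $A_\infty^+$: the $A_p^+$ condition for some $p$, and the Fujii–Wilson condition. Their equivalence with (i) is due to Sawyer [9] and to Martín-Reyes and de la Torre [6], and is quoted in [2]. We prove the theorem for all three definitions.

### Previous work

The class $A_\infty^+$ was introduced and characterized by Martín-Reyes, Pick and de la Torre [5]. The only proof of Theorem 1 known to us is the one in [2], which has two separate parts.

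- For (i)⇒(ii), it quotes the one-sided reverse Hölder inequality [6, Theorem 3.4]. It then cuts each component of a halo into infinitely many intervals, following Martín-Reyes [4], and applies the inequality to consecutive pairs.
- For (iii)⇒(i), it proves $H^+_{st}E\subset H_s^+H_t^+E$ by comparing components. Iteration, in the spirit of Hagelstein and Stokolos [3], gives a restricted weak type bound, and interpolation finishes the proof.

Parissis and Rela [7] later sharpened the reverse Hölder inequality used in the first part.

### What is new

The theorem is known, and our contribution is the proof. The new step is the identity
$$
G=H_\alpha^+E\quad\Longrightarrow\quad G=H^-_{1-\alpha}(G\setminus E).
$$
It turns forward halos at levels near $1$ into backward halos at levels near $0$. Halo iteration therefore proves (ii) as well as (i), and the first part of the earlier proof, including the reverse Hölder inequality, is no longer needed. This identity and the iteration law each follow by a one-line computation from a linear description of halos (Lemma 2).

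Sections 2 and 3 are the complete proof of Theorem 1 as stated. They use only elementary measure theory and Lebesgue's differentiation theorem. Section 4 treats the other two definitions and recovers Corollaries 1.2 and 1.3 of [2].

Lemma 2 is a form of F. Riesz's rising sun construction [8]. It can be viewed as a first-order analogue of partial balayage, which Spector and Stockdale [10] apply to other maximal operators. Passing to complements inside a fixed interval is a classical device for weights [1], and it is also used in the optimality argument of [2].

## 2. Two identities for halos

The halo $H_t^\pm E$ is open, and it is bounded if $E$ is bounded. It contains every interior point of $E$ and, by the differentiation theorem, almost every point of $E$.

Call $u:\mathbb R\to[0,\infty)$ a *profile* of a set $G$ if $u$ is Lipschitz and $\{u>0\}=G$.

**Lemma 2.** *Let $E$ and $G$ be bounded and let $0<t<1$. Then $G=H_t^\pm E$ if and only if $G$ has a profile $u$ with*
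$$
\pm u'=t\mathbf 1_G-\mathbf 1_E\quad\text{a.e.}
$$

*Proof.* By reflection it suffices to treat the sign $+$.

Suppose that such a profile exists. For $x<y$,
$$
\int_x^y(\mathbf 1_E-t)=u(x)-u(y)-t\,|(x,y)\setminus G|.\tag{1}
$$
If $x\notin G$, the right side is at most $0$ for every $y>x$. If $x\in G$, it equals $u(x)>0$ when $y$ is the first zero of $u$ to the right of $x$. Hence $G=H_t^+E$.

Conversely, let $G=H_t^+E$ and put
$$
\Phi(x)=\int_0^x(\mathbf 1_E-t),\qquad \Phi^*(x)=\sup_{h\ge0}\Phi(x+h).
$$
Both functions are finite and $1$-Lipschitz, and $u=\Phi^*-\Phi$ is a profile of $G$. If $x\in G$, then $\Phi<\Phi^*(x)$ near $x$, so $\Phi^*$ is constant near $x$. Thus $u'=t-\mathbf 1_E$ a.e. on $G$. Every point outside $G$ is a minimum of $u$, so $u'=0$ a.e. outside $G$, where also $\mathbf 1_E=0$ a.e. ∎

**Lemma 3.** *Let $E$ be bounded, let $0<s,t<1$, and let $G=H_t^\pm E$. Then*
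$$
H_s^\pm G=H_{st}^\pm E,\tag{A}
$$
$$
H_{1-t}^\mp(G\setminus E)=G.\tag{B}
$$

*Proof.* Let $u$ and $v$ be the profiles of $G$ and of $U=H_s^\pm G$ given by Lemma 2. Since $G$ is open, $G\subset U$, so $u+tv$ is a profile of $U$. Almost everywhere,
$$
\pm(u+tv)'=(t\mathbf 1_G-\mathbf 1_E)+t(s\mathbf 1_U-\mathbf 1_G)=st\mathbf 1_U-\mathbf 1_E,
$$
$$
\mp u'=\mathbf 1_E-t\mathbf 1_G=(1-t)\mathbf 1_G-\mathbf 1_{G\setminus E}.
$$
By Lemma 2, the first line gives (A) and the second gives (B). ∎

## 3. Proof of Theorem 1

The function $C$ is nonincreasing and at least $1$. If $C(t)<\infty$, then $w(H_t^+E)\le C(t)w(E)$ for every $E$: when $w(E)=0$, enlarge $E$ by a set of arbitrarily small positive weight. Conversely, it suffices to check such an inequality for bounded sets, because $H_t^+(E\cap[-n,n])$ increases to $H_t^+E$.

Let $D(t)\in[0,1]$ be the least constant such that
$$
w(F)\le D(t)\,w(H_t^-F)\qquad\text{for all bounded }F.
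$$
The function $D$ is nondecreasing. Identity (A) gives
$$
C(st)\le C(s)C(t),\qquad D(st)\le D(s)D(t).\tag{2}
$$
Identity (B) gives, with the convention $1/\infty=0$,
$$
\frac1{C(\alpha)}+D(1-\alpha)=1.\tag{3}
$$
Indeed, starting from either a bounded set $E$ or a bounded set $F$, (B) supplies the other one so that $G=H_\alpha^+E=H_{1-\alpha}^-F$ and $w(E)+w(F)=w(G)<\infty$. For such a pair, $w(E)\ge\kappa w(G)$ if and only if $w(F)\le(1-\kappa)w(G)$. The largest $\kappa\in[0,1]$ that works for all pairs is therefore both $1/C(\alpha)$ and $1-D(1-\alpha)$.

**(i)⇒(iii) and (ii)⇒(iii).** The first follows by testing on indicator functions. The second is immediate.

**(iii)⇒(ii).** Let $\tau=1-\alpha_0$. By (3), $D(\tau)<1$, so $D(\tau)\le\tau^\delta$ for some $\delta>0$. Given $0<t<1$, choose $n\ge0$ with $\tau^{n+1}<t\le\tau^n$. By (2),
$$
D(t)\le\tau^{n\delta}\le(t/\tau)^\delta.\tag{4}
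$$
Hence, by (3), for $\alpha$ close to $1$,
$$
C(\alpha)-1=\frac{D(1-\alpha)}{1-D(1-\alpha)}\le2\tau^{-\delta}(1-\alpha)^\delta.
$$

**(iii)⇒(i).** Choose $N$ with $\alpha_0^N\le1/4$. By (2), $K:=C(1/4)\le C(\alpha_0)^N<\infty$. Given $f$ and $\lambda>0$, put $E_n=\{|f|>2^n\lambda\}$. Then
$$
|f|\le\lambda+\lambda\sum_{n\ge0}2^n\mathbf 1_{E_n}.
$$
At a point where $M^+\mathbf 1_{E_n}\le4^{-n-1}$ for every $n$, this gives $M^+f\le3\lambda/2$. So, by (2),
$$
w(\{M^+f>2\lambda\})\le\sum_{n\ge0}K^{n+1}w(\{|f|>2^n\lambda\}).
$$
Take $p=\log_2(4K)\ge2$ and integrate against $p\lambda^{p-1}\,d\lambda$. The result is
$$
\int(M^+f)^pw\le2^p\sum_{n\ge0}K^{n+1}2^{-np}\int|f|^pw\le8K^2\int|f|^pw.\tag{5}
$$
This proves (i), even with strong type, and completes the proof of Theorem 1. ∎

## 4. The other definitions and the quantitative statements

For $1<p<\infty$ put $\sigma=w^{-1/(p-1)}$. The $A_p^+$ constant $[w]_p$ and the Fujii–Wilson constant $W=[w]_{A_\infty^+}$ are the least constants such that
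$$
w(a,b)\,\sigma(b,c)^{p-1}\le[w]_p\,(c-a)^p,\qquad \int_IM^-(w\mathbf 1_I)\le W\,w(I)
$$
for all $a<b<c$ and all bounded intervals $I$. We use $0\cdot\infty=0$, and a constant is $\infty$ if no finite value works. Note that $W\ge1$.

**Proposition 4.**

*(a) If $w(\{M^+f>\lambda\})\le B\lambda^{-p}\int|f|^pw$ for all $f$ and all $\lambda>0$, then $[w]_p\le B$.*

*(b) $C(1/2)\le16^p[w]_p$.*

*(c) $D(2^{-n})\le16W/n$ for every integer $n\ge1$.*

*(d) $W\le8+4\int_0^1D(t)\,dt/t$.*

By (a), condition (i) implies $[w]_p<\infty$ for some $p$, and by (b) this implies (iii). By (c) and (3), $W<\infty$ implies (iii), and by (4) and (d) the converse holds. **Thus Theorem 1 holds with each of the three definitions of $A_\infty^+$.**

Part (a) is the usual testing argument. The subdivision in (b) and (c) follows the idea of [4], and the subdivision in (d) is the one in the proof of [2, Theorem 3.2].

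*Proof of (a).* Let $f=(w+\varepsilon)^{-1/(p-1)}\mathbf 1_{(b,c)}$ and $s=\int f$. Then $\int f^pw\le s$, and $M^+f>s/(c-a)$ on $(a,b)$. Hence $w(a,b)s^{p-1}\le B(c-a)^p$. Let $\varepsilon\downarrow0$.

*Proof of (b) and (c).* Let $E$ be bounded and let $J=(a,b)$ be a component of $H_{1/2}^+E$. By (1), $|E\cap(x,b)|\ge(b-x)/2$ for $x\in J$. For $k\ge0$ put
$$
x_k=b-4^{-k}(b-a),\qquad I_k=(x_k,x_{k+1}),\qquad S_k=E\cap I_{k+1}.
$$
The sets $S_k$ are disjoint, and
$$
|S_k|\ge\tfrac12(b-x_{k+1})-(b-x_{k+2})=\tfrac1{16}(b-x_k).\tag{6}
$$

For (b), assume $[w]_p<\infty$. If $w(I_k)>0$, then $0<\sigma(I_{k+1})<\infty$. By (6) and Hölder's inequality,
$$
w(I_k)\,\sigma(I_{k+1})^{p-1}\le16^p[w]_p|S_k|^p\le16^p[w]_p\,w(S_k)\,\sigma(I_{k+1})^{p-1}.
$$
So $w(I_k)\le16^p[w]_p\,w(S_k)$ for every $k$. Summing over $k$ and $J$ proves (b).

For (c), note that $M^-(w\mathbf 1_J)\ge w(I_k)/(b-x_k)$ on $S_k$. Integrating over $S_k$, using (6) and summing over $k$, we get
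$$
w(J)\le16\int_{E\cap J}M^-(w\mathbf 1_J).\tag{7}
$$
Now let $F$ be bounded, and put $G_0=F$ and $G_j=H_{1/2}^-G_{j-1}$. By (A) and (B),
$$
G_n=H^-_{2^{-n}}F,\qquad G_j=H_{1/2}^+(G_j\setminus G_{j-1}).
$$
Define $m=M^-(w\mathbf 1_I)$ on each component $I$ of $G_n$. For $1\le j\le n$, every component of $G_j$ lies in a component of $G_n$, so (7) gives
$$
w(F)\le w(G_j)\le16\int_{G_j\setminus G_{j-1}}m.
$$
Summing over $j$ yields $n\,w(F)\le16\int_{G_n}m\le16W\,w(G_n)$, which proves (c).

*Proof of (d).* We use Riesz's unweighted inequality $|\{M^-g>\lambda\}|\le\|g\|_1/\lambda$ [8]. For integrable $v\ge0$, applying it to $g=v\mathbf 1_{\{v>\lambda\}}$ gives
$$
|\{M^-v>2\lambda\}|\le\frac1\lambda\int_{\{v>\lambda\}}v.\tag{8}
$$
Given $I=(a,b)$, put $y_j=b-2^{-j}(b-a)$ and $J_j=[y_j,y_{j+1})$ for $j\ge0$. Fix $j$ with $w(J_j)>0$, and set
$$
v=w\mathbf 1_{J_j},\qquad \mu=\frac{w(J_j)}{|J_{j+1}|},\qquad F_t=\{v>\mu/t\}\subset J_j.
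$$
Chebyshev's inequality gives $|F_t|\le t|J_{j+1}|$. Hence $H_t^-F_t\subset J_j\cup J_{j+1}$, and so $w(F_t)\le D(t)\,w(J_j\cup J_{j+1})$. The function $M^-v$ vanishes to the left of $y_j$. Using (8) for $\lambda=\mu/t>\mu$, we obtain
$$
\int_IM^-v\le2\mu(b-y_j)+2\int_0^1w(F_t)\frac{dt}t\le8w(J_j)+2w(J_j\cup J_{j+1})\int_0^1D(t)\frac{dt}t.
$$
Since $M^-(w\mathbf 1_I)\le\sum_jM^-(w\mathbf 1_{J_j})$, summing over $j$ proves (d). ∎

The quantitative statements [2, Corollaries 1.2 and 1.3] now follow with explicit constants.

**Corollary 5.**

*(a) If $W<\infty$, then $C(\alpha)-1\le8(1-\alpha)^{1/(33W)}$ whenever $0<1-\alpha\le e^{-33W}$.*

*(b) If $\beta\ge1$ and $C(\alpha)-1\le A(1-\alpha)^{1/\beta}$ whenever $0<1-\alpha<e^{-\beta}$, then $W\le(12+2A)\beta$.*

*(c) If $W<\infty$ and $p\ge e^{36W}$, then $[w]_p\le\exp(e^{36W})$.*

*Proof.* (a) Let $n=\lceil32W\rceil\le33W$. Proposition 4(c) gives $D(2^{-n})\le1/2$. So (4), with $\tau=2^{-n}$ and $\delta=1/n$, gives $D(t)\le2t^{1/(33W)}$. In the stated range, (3) yields $C(\alpha)\le(1-2/e)^{-1}<4$. The claim follows from $C(\alpha)-1=C(\alpha)D(1-\alpha)$.

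(b) By (3), $D(t)\le\min\{1,\,C(1-t)-1\}$. Splitting the integral at $t=e^{-\beta}$ gives $\int_0^1D(t)\,dt/t\le\beta+A\beta/e$. Apply Proposition 4(d).

(c) Let $t=e^{-33W}$ and $N=\lceil2/t\rceil\le3/t$. Then $(1-t)^N<1/4$, and $C(1-t)\le4$ by the proof of (a). Thus $K=C(1/4)\le4^N$ by (2). The exponent in (5) therefore satisfies
$$
p_0=\log_2(4K)\le2N+2\le8e^{33W}\le e^{36W}.
$$
By (5) and Proposition 4(a),
$$
[w]_{p_0}\le8K^2\le4^{p_0}\le\exp(12e^{33W})\le\exp(e^{36W}).
$$
Finally, Hölder's inequality gives $[w]_p\le[w]_{p_0}$ for $p\ge p_0$. ∎
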